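\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sP}{\#\mathrm{P}}
\DeclareMathOperator{\ICM}{ICM}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}

\title[Counting ideal classes is \#P-hard]{Counting ideal classes and abelian varieties over finite fields is \#P-hard}
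\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that counting the local isomorphism classes of fractional ideals of an order $\Z[x]/(f)$ is as hard as computing the permanent. So are counting conjugacy classes of $2\times2$ integer matrices with a given characteristic polynomial, and counting abelian surfaces in an isogeny class over a finite field. Under randomized reductions, so is counting abelian varieties in an isogeny class over any fixed finite field.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an order in a finite product of number fields. Its fractional ideals give rise to two finite monoids. One is the monoid $\ICM(R)$ of isomorphism classes. The other is the monoid $W(R)$ of local isomorphism classes, which are also called genera or weak equivalence classes \cite{DTZ}. For $R=\Z[x]/(f)$, the set $\ICM(R)$ classifies integer matrices with characteristic polynomial $f$ up to conjugacy \cite{LM}. When $R$ is generated by the Frobenius and the Verschiebung of a squarefree ordinary isogeny class, it classifies the abelian varieties in that class \cite{Del,Mar21}.

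Marseglia gave algorithms that list both monoids \cite{Mar20,Mar23}. The recursive method of \cite{Mar23} is very fast in practice, but the lists can be exponentially long. One would therefore like to find their length without writing them down.

There were reasons to hope that this can be done. The size of an isogeny class of ordinary elliptic curves is a Kronecker class number \cite{Sch}, which is obtained from one class number and one factorization. Cho, Hong and Lee found product formulas for $|W(R)|$ for Bass orders \cite{CHL24} and for Gorenstein cubic orders \cite{CHL26}. In any degree, the number of local classes of a monogenic order, counted with suitable weights, is an orbital integral \cite{Yun}. Kivinen and Tsai computed these integrals explicitly in the tame case \cite{KT}; see also \cite{Obl}.

We show that the unweighted counts are intractable in general. Recall that a function is \emph{$\sP$-hard} if, with an oracle for it, one can count the satisfying assignments of a Boolean formula in polynomial time \cite{Val}. Polynomials are given by their coefficients in binary, and isogeny classes by their Weil polynomials.

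\begin{mainthm}
The following problems are $\sP$-hard.
\begin{enumerate}[(i)]
\item\label{m:W} Given a monic irreducible $f\in\Z[x]$, compute $|W(\Z[x]/(f))|$.
\item\label{m:Tate} Fix a prime power $q$ and a prime $\ell\nmid q$. Given a squarefree ordinary isogeny class over $\F_q$, count the isomorphism classes of the $\ell$-adic Tate modules of its members.
\item\label{m:GL2} Given a monic irreducible quadratic $f\in\Z[x]$, count the $\GL_2(\Z)$-conjugacy classes of integer matrices with characteristic polynomial $f$.
\item\label{m:surf} Fix a prime $p$. Given an isogeny class of simple ordinary abelian surfaces over a finite field of characteristic $p$, count its isomorphism classes.
\end{enumerate}
The next problem is $\sP$-hard under randomized reductions with bounded error.
\begin{enumerate}[(i),start=5]
\item\label{m:fixed} Fix a prime power $q$. Given a squarefree ordinary isogeny class over $\F_q$, count its isomorphism classes.
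\end{enumerate}
\end{mainthm}

No unproved hypothesis is used. By Toda's theorem \cite{Tod}, none of these problems can be solved in polynomial time, even with an oracle for factoring, unless the polynomial hierarchy collapses. Problems \ref{m:W} and \ref{m:Tate} can conversely be solved with a $\sP$ oracle, so their complexity is determined exactly. We know of no earlier $\sP$-hardness result for any of the five problems. For the analogous question about conjugacy classes of finite groups, see \cite{CCC} and the references there.

There are two different sources of hardness. The first is local. Theorem~\ref{thm:forest} computes $|W(R)|$ modulo an auxiliary prime, for a family of monogenic orders of arbitrary degree, without classifying the ideals. The answer is a sum over forests on the branches of $R$, with weights that detect common subfields of the residue fields. This sum can encode the perfect matchings of a graph.

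The second source is global. A single unit of infinite order couples the singular primes of an order, even when each singularity is only a node. This coupling can encode the independent sets of a graph.

Three ideas are borrowed. Lemma~\ref{lem:chain} is an arithmetic form of the paving argument of Goresky, Kottwitz and MacPherson \cite{GKM}. Spanning trees are known to appear when torus orbits are counted over a field whose size is specialized to $1$, as in the theory of Kac polynomials \cite{GLRV,Ver}. Encoding a subset by the divisibility of an integer by distinct primes is a device we take from Plaisted \cite{Pla}.

Section~\ref{sec:prelim} fixes notation and expresses the number of classes as an average of masses. Sections~\ref{sec:branch} and~\ref{sec:forest} establish the congruence, from which Section~\ref{sec:local} deduces \ref{m:W} and \ref{m:Tate}. Parts \ref{m:GL2}, \ref{m:surf} and \ref{m:fixed} are proved in Sections~\ref{sec:quad}, \ref{sec:surf} and~\ref{sec:fixed}. We close in Section~\ref{sec:ex} with examples and open cases.

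\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $P$ is an auxiliary prime. Congruences modulo $P$ are between rational numbers whose denominators are prime to $P$. We write $\E$ for the average of a function on a group that factors through a finite quotient.

\subsection*{Masses}
Let $R$ be an order in an \'etale algebra $K$ over $\Q$ or $\Q_\ell$, with maximal order $\cO$. Put
\[ X(R)=\{\text{fractional $R$-ideals } I: I\cO=\cO\}. \]
Each such $I$ lies between the conductor $(R:\cO)$ and $\cO$. Hence $X(R)$ is finite, and $\cO^\times$ acts on it through a finite quotient. We call $\mu(R)=|X(R)|$ the \emph{mass} of $R$.

Over $\Z_\ell$ we have $W(R)=\ICM(R)=X(R)/\cO^\times$. Over $\Z$, lattices correspond to families of local lattices that are standard at almost all primes. So, with $R_\ell=R\otimes\Z_\ell$,
\[ \mu(R)=\prod_\ell\mu(R_\ell),\qquad |W(R)|=\prod_\ell|W(R_\ell)|. \]

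\begin{lemma}\label{lem:burnside}
We have $|\ICM(R)|=|\Pic(\cO)|\cdot\E_{u\in\cO^\times}\,\mu(R[u])$.
\end{lemma}
\begin{proof}
The fiber of $\ICM(R)\to\Pic(\cO)$ over the class of $J$ is $\{I:I\cO=J\}/\cO^\times$. Dividing at each prime by a local generator of $J$ identifies it with $X(R)/\cO^\times$. The set fixed by $u$ is $X(R[u])$. Now apply Burnside's lemma.
\end{proof}

From now on, $\fo$ denotes the ring of integers of a finite unramified extension of $\Q_\ell$, and $Q=|\fo/\ell\fo|$. The next lemma is the usual descent formula for orbital integrals; cf.\ \cite[\S4]{Yun}.

\begin{lemma}\label{lem:glue}
Let $f_1,\dots,f_n\in\fo[x]$ be monic with separable product $f$. Then
\[ \mu(\fo[x]/(f))=\prod_i\mu(\fo[x]/(f_i))\prod_{i<j}|\fo/\Res(f_i,f_j)\fo|. \]
\end{lemma}
\begin{proof}
By induction take $n=2$, and write $K=K_1\times K_2$. The mass counts all fractional ideals modulo the free abelian group generated by one uniformizer in each field factor of $K$. The ideals $I$ with given $I_1=I\cap K_1$ and given projection $I_2\subset K_2$ correspond to the elements of $\Hom_{\fo[x]}(I_2,K_1/I_1)$. This group is the kernel of $\phi\mapsto x\phi-\phi x$ on $\Hom_\fo(I_2,I_1)\otimes\Q_\ell/\Z_\ell$. That operator has determinant $\pm\Res(f_1,f_2)$.
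\end{proof}

In particular, the \emph{node} $\cN(\fo)=\{(x,y)\in\fo^2:x\equiv y\bmod\ell\}$ has mass $Q$. Its only other overorder is $\fo^2$, if we consider $\fo$-orders. We shall often use that finite \'etale algebras over a complete local ring are determined by their reductions to the residue field.

\subsection*{Abelian varieties}
Let $q$ be a power of the prime $p$. We call a monic separable $h\in\Z[x]$ \emph{$q$-admissible} if its roots lie in $(-2\sqrt q,2\sqrt q)$ and $p\nmid h(0)$. Then $f=x^{\deg h}h(x+q/x)$ is the Weil polynomial of a squarefree ordinary isogeny class over $\F_q$ \cite[Thm.~3.3]{How}. Let $\cI_h$ be its set of isomorphism classes. By \cite{Del} and \cite[Cor.~4.4]{Mar21},
\[ |\cI_h|=|\ICM(R_h)|,\qquad R_h=\Z[\pi,q/\pi]=\Z[\beta,\pi]/(h(\beta),\ \pi^2-\beta\pi+q). \]
For $\ell\ne p$, every Frobenius-stable lattice in the rational Tate module comes from an isogenous variety. So the number in part \ref{m:Tate} is $|W(\Z_\ell[x]/(f))|$.

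For $k\ge1$, let $D_k\in\Z[x]$ be the monic polynomial with
\[ D_k(2\sqrt q\cos\phi)=2q^{k/2}\cos k\phi. \]

\begin{lemma}\label{lem:CM}
Let $K$ be a CM field with real subfield $K^+$. If $K$ has a non-real unit, then $K=K^+(\zeta)$ for a root of unity $\zeta$, or $K=K^+(\sqrt{-\eta})$ for a totally positive unit $\eta$.
\end{lemma}
\begin{proof}
If $u$ is such a unit, then $\zeta=u/\bar u\ne1$ is a root of unity. Either $\zeta$ is not real, or $u^2=-u\bar u$.
\end{proof}

\subsection*{Algorithmic tools}
Counting independent sets in a graph is $\sP$-hard \cite{Val}. So is counting perfect matchings in a simple $3$-regular graph \cite{DL}. An irreducible polynomial of degree $d$ over $\F_\ell$ can be constructed deterministically in time polynomial in $\ell$ and $d$ \cite{Sho}.

\begin{lemma}\label{lem:primes}
Let $a$ be prime to $n$. One can find $J$ primes greater than $B$ and congruent to $a$ modulo $n$, of size $(2nJB)^{O(1)}$, in time $(2nJB)^{O(1)}$.
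\end{lemma}
\begin{proof}
Let $n'$ be the least prime above $n+J+B$. Apply Linnik's theorem \cite{Lin} to $J+B$ reduced classes modulo $nn'$ that lift $a$, and search.
\end{proof}

\section{The mass of a single branch}\label{sec:branch}

In this section $\cO=\fo[\theta]$ is the ring of integers of the unramified extension of degree $d$, and $R=\fo[\ell^\kappa\theta]$ with $\kappa\ge1$. Put $V=\cO/\ell\cO$, a vector space over $\F_Q$.

For a lattice $I\subseteq\cO$ and $j\ge0$, let $V_j$ be the image of $\ell^{-j}I\cap\cO$ in $V$. This is an increasing chain that reaches $V$. If $I\in X(R)$, then $V_0\ne0$ and $\theta V_j\subseteq V_{j+\kappa}$ for all $j$. We call any chain with these properties \emph{allowed}.

\begin{lemma}\label{lem:chain}
The number of $I\in X(R)$ with a given allowed chain is a power of $Q$.
\end{lemma}
\begin{proof}
Choose an $\fo$-basis $e_1,\dots,e_d$ of $\cO$ and integers $0=a_1\le\dots\le a_d$ such that $V_j$ is spanned by the $e_i$ with $a_i\le j$. Put
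\[ I_0=\bigoplus_i\ell^{a_i}\fo e_i,\qquad M=\End_\fo(\cO),\qquad \Gamma=1+\ell M. \]
The $\fo$-lattices with the given chain are the $gI_0$ with $g\in\Gamma$. Indeed, such a lattice contains elements $\ell^{a_i}e_i'$ with $e_i'\equiv e_i\bmod\ell$, and these generate it by comparison of indices. The stabilizer of $I_0$ in $\Gamma$ has index $[\ell M:\ell M\cap\End_\fo(I_0)]$, which is a power of $Q$.

The lattice $gI_0$ is $R$-stable if and only if $g^{-1}\theta g$ lies in
\[ L=M\cap\ell^{-\kappa}\End_\fo(I_0)=\{(x_{ij})\in M: v_\ell(x_{ij})\ge a_i-a_j-\kappa\}. \]
It remains to show that the proportion of such $g$ is an integral power of $Q$. Let
\[ Y_m=\{g\in\Gamma:g^{-1}\theta g\in L+\ell^mM\}. \]
For large $m$ this is the set in question. Since the chain is allowed, $Y_1=\Gamma$.

Write a bar for reduction modulo $\ell$. Let $L_m\subseteq\bar M$ be the image of $\ell^{-m}L\cap M$; it contains the upper triangular matrices. We claim that $L_m+[\bar\theta,\bar M]=\bar M$. A matrix orthogonal to this sum for the trace form is strictly upper triangular and commutes with $\bar\theta$. So it is a nilpotent element of the field $\F_Q[\bar\theta]$, and it vanishes. This proves the claim.

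Now let $g\in Y_m$, say $g^{-1}\theta g\in\ell^my+L$ with $y\in M$. For $x\in M$, the element $g(1+\ell^mx)$ lies in $Y_m$. It lies in $Y_{m+1}$ if and only if $\bar y+[\bar\theta,\bar x]\in L_m$. By the claim, $Y_{m+1}$ is a proportion $1/[\bar M:L_m]$ of $Y_m$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:branch}
Suppose that $P\mid Q-1$ and $\kappa\equiv-1\bmod P^c$, where $P^c\ge d$. Then $\mu(R)\equiv(-1)^{d-1}\bmod P$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:chain}, we only need to count allowed chains modulo $P$. A chain with $V_0\ne0$ consists of a flag $0\subsetneq F_1\subsetneq\dots\subsetneq F_{r+1}=V$ and multiplicities $x_1,\dots,x_r\ge1$, where $x_i$ is the number of $j$ with $V_j=F_i$.

Fix the flag, and let $h(i)$ be minimal with $\theta F_i\subseteq F_{h(i)}$. As $\theta$ acts irreducibly on $V$, we have $h(i)>i$ for $i\le r$. The chain is allowed if and only if $x\in\kappa\Pi$, where
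\[ \Pi=\{x\in\mathbb R_{\ge0}^r: x_i+\dots+x_{h(i)-1}\le1\text{ for all }i\}\subseteq[0,1]^r. \]
Interval matrices are totally unimodular, so $\Pi$ is a lattice polytope. For $S\subseteq\{1,\dots,r\}$, the face $\Pi_S$ on which $x_i=0$ for $i\notin S$ has dimension $|S|$. Let $E_S$ be its Ehrhart polynomial. The number of allowed chains with our flag is
\[ E(\kappa)=\sum_S(-1)^{r-|S|}E_S(\kappa). \]

This is an integer-valued polynomial of degree less than $P^c$. It is thus an integral combination of the $\binom\kappa i$ with $i<P^c$, and so $E(\kappa)\equiv E(-1)\bmod P$. For $S\ne\emptyset$, the face $\Pi_S$ has no lattice point in its relative interior. Ehrhart reciprocity \cite[\S4.6]{Sta} then gives $E_S(-1)=0$. Hence $E(-1)=(-1)^r$.

By Hall's formula for the M\"obius function of the lattice of subspaces \cite[\S\S3.8, 3.10]{Sta}, the sum of $(-1)^r$ over all flags is $(-1)^{d-1}Q^{d(d-1)/2}$.
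\end{proof}

\section{Weak equivalence classes and forests}\label{sec:forest}

\begin{thm}\label{thm:forest}
Let $h\in\fo[x]$ be monic. Assume that its reduction is a product of distinct irreducible polynomials of odd degrees $d_1,\dots,d_n$. Put $\cO=\fo[\theta]=\fo[x]/(h)$ and $R=\fo[\ell^\kappa\theta]$ with $\kappa\geq1$. Suppose that $P\mid Q-1$, that $P\nmid d_1\cdots d_n$, and that $\kappa\equiv-1\bmod P^c$, where $P^c>\max d_i$. Then
\[ |W(R)|\equiv\sum_{\mathcal P}\ \prod_{B\in\mathcal P}(-1)^{|B|-1}\Bigl(\sum_{i\in B}d_i\Bigr)^{|B|-2}\gcd(d_i:i\in B)\pmod P, \]
where $\mathcal P$ runs over the set partitions of $\{1,\dots,n\}$.
\end{thm}
\begin{proof}
Write $\cO=\prod\cO_i$ and $\cO^\times=T\times U$. Here $T$ is the group of roots of unity of order prime to $\ell$, and $U=1+\ell\cO$.

We first remove $U$. The stabilizer of $I\in X(R)$ in $\cO^\times$ is $S^\times$, where $S=(I:I)$. It is the product of its intersections with $T$ and with $U$. Hence the orbit of $TI\in X(R)/T$ under $U$ has size $[\ell\cO:\ell\cO\cap S]$, which is a power of $Q$. Therefore
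\begin{equation}\label{eq:torus}
|W(R)|\equiv|X(R)/T|=\E_{t\in T}\,\mu(R[t])\pmod P.
\end{equation}

Let $t=(t_i)\in T$, and let $e_i$ be the degree of $t_i$ over $\fo$. Write $t_i\sim t_j$ if $t_i$ and $t_j$ have the same minimal polynomial. The ring $\fo[t]$ is a product of unramified extensions $\fo_C$, one for each class $C$ of this relation. Thus $R[t]$ is the product of the monogenic orders $\fo_C[\ell^\kappa\theta]\subseteq\prod_{i\in C}\cO_i$.

Suppose that $\fo_C$ has degree $e$ and that $i\ne j$ lie in $C$. Over $\fo_C$, the minimal polynomials of $\ell^\kappa\theta_i$ and $\ell^\kappa\theta_j$ have resultant of valuation $\kappa d_id_j/e^2$. So Lemma~\ref{lem:glue} gives
\[ \mu(R[t])=\prod_i\mu_i(e_i)\prod_{i<j}\Bigl(1+\mathbf 1_{t_i\sim t_j}\bigl(Q^{\kappa d_id_j/e_i}-1\bigr)\Bigr). \]
Here $\mu_i(e)$ is the mass of the $i$-th branch over the unramified extension of degree $e$. Since $d_i/e$ is odd, Proposition~\ref{prop:branch} shows that $\mu_i(e)\equiv1\bmod P$.

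Expand the second product as a sum over graphs on $\{1,\dots,n\}$. The $t_i$ are independent, so the average of each term factors over the connected components of its graph. Put $[a]=(Q^a-1)/(Q-1)$, and let $\nu_e$ be the number of elements of $\F_{Q^e}^\times$ of degree exactly $e$. A component with vertex set $B$ and edge set $H$ contributes
\[ \frac{(Q-1)^{|H|+1-|B|}}{\prod_{i\in B}[d_i]}\sum_{e\mid\gcd(d_i:\,i\in B)}\frac{\nu_e}{Q-1}\,e^{|B|-1}\prod_{i\in B}\mu_i(e)\prod_{ij\in H}[\kappa d_id_j/e], \]
because there are $\nu_ee^{|B|-1}$ tuples $(t_i)_{i\in B}$ of conjugate elements of degree $e$.

Modulo $P$ we have $[a]\equiv a$. By M\"obius inversion, $\nu_e/(Q-1)$ is congruent to Euler's function $\varphi(e)$. So the contribution vanishes modulo $P$ unless $H$ is a tree. For a tree it is congruent to
\[ (-1)^{|B|-1}\gcd(d_i:i\in B)\prod_{ij\in H}d_id_j\Big/\prod_{i\in B}d_i. \]
By Cayley's formula, the sum of $\prod_{ij\in H}d_id_j$ over all trees on $B$ is $(\prod_Bd_i)(\sum_Bd_i)^{|B|-2}$. Substituting in \eqref{eq:torus} finishes the proof.
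\end{proof}

\section{Counting local isomorphism classes}\label{sec:local}

Let $G$ be a simple $3$-regular graph on $\{1,\dots,n\}$ with edge set $E$. Define
\[ \Psi_G(u,r)=\sum_{\mathcal P}\ \prod_{B\in\mathcal P,\ |B|\ge2}(-1)^{|B|-1}(|B|u)^{|B|-2}\,r^{\mathbf 1_{B\in E}}\in\Z[u,r]. \]
This polynomial has degree at most $n$ in each variable. Its coefficient of $u^0r^{n/2}$ is, up to sign, the number of perfect matchings of $G$. That number is at most $3^{n/2}$. By interpolation and the Chinese remainder theorem, we can recover it from the values of $\Psi_G$ on $(\F_P^\times)^2$, for $n$ primes $P>n+1$ of polynomial size.

Fix such a $P$ and $u,r\in\F_P^\times$. By Lemma~\ref{lem:primes}, choose distinct primes greater than $P$ with
\[ r_e\equiv r\quad(e\in E),\qquad s_i\equiv ur^{-3}\quad(1\le i\le n)\pmod P. \]
Put $d_i=s_i\prod_{e\ni i}r_e$. Put $\kappa=P^c-1$, with $c$ minimal such that $P^c>\max d_i$. These integers are bounded by a polynomial in $n$.

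We have $d_i\equiv u\bmod P$. For $|B|\ge2$, the number $\gcd(d_i:i\in B)$ is $r_e$ if $B$ is an edge $e$, and it is $1$ otherwise. Hence every order $R$ as in Theorem~\ref{thm:forest} with these $d_i$ and $\kappa$ satisfies
\begin{equation}\label{eq:psi}
|W(R)|\equiv\Psi_G(u,r)\pmod P.
\end{equation}
It suffices to compute $|W(R)|$ for one such order by means of the oracle.

\begin{proof}[Proof of the Main Theorem, part \ref{m:W}]
Let $\ell$ be the least prime congruent to $1$ modulo $P$. Construct a monic $h\in\Z[x]$ that is Eisenstein at $2$ and whose irreducible factors modulo $\ell$ have degrees $d_1,\dots,d_n$. Let $\theta$ be a root. The orders $\Z[\theta]$ and $\Z[\ell^\kappa\theta]$ agree away from $\ell$, and the first is maximal at $\ell$. Therefore
\[ |W(\Z[\ell^\kappa\theta])|\big/|W(\Z[\theta])|=|W(\Z_\ell[\ell^\kappa\theta])|, \]
and \eqref{eq:psi} applies.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part \ref{m:Tate}]
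Take $P>\ell$. Let $s$ be the order of $\ell$ modulo $P$, and let $\omega$ generate the Sylow $P$-subgroup of $\F_{\ell^s}^\times$. We find $\omega$ with Berlekamp's algorithm, by extracting $P$-th roots of a primitive $P$-th root of unity for as long as possible.

The element $\omega$ generates $\F_{\ell^s}$. Since $P\nmid2(\ell-1)$, the elements $\omega$ and $q/\omega$ are distinct, and neither is a $P$-th power. Put $b=\omega+q/\omega$.

Choose monic $g,h\in\Z[x]$ with only real roots such that:
\begin{itemize}
\item modulo $\ell$, the polynomial $g$ is the minimal polynomial of $b$, and $h$ has irreducible factors of degrees $d_1,\dots,d_n$;
\item modulo $p$, the polynomial $g$ is a power of $x-1$, and $h$ is a power of $x$.
\end{itemize}
To get such a polynomial of degree $N$, start from $\prod_{j=1}^N(x-jA)$ with $A=p\ell(2N+2)^N$, and change each lower coefficient by less than $p\ell$. This preserves the signs at the points $(j+\frac12)A$ for $0\le j\le N$.

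Let $F$ be the characteristic polynomial of $\alpha=y+\ell^\kappa\theta$ on $\Z[y,\theta]/(g(y),h(\theta))$. Its roots are real, and $p\nmid F(0)$. Put $\fo_0=\Z_\ell[y]/(g)$. Since $\alpha\equiv y\bmod\ell$, the Teichm\"uller lift of $b$ is a limit of powers of $\alpha$. Thus
\[ R_0:=\Z_\ell[\alpha]=\fo_0[\ell^\kappa\theta]. \]
This is a reduced local ring of rank $\deg F$. So $R_0\simeq\Z_\ell[x]/(F)$, and $F$ is separable.

Let $k$ be the least power of $P$ such that $k\equiv1\bmod(\ell-1)$ and all roots of $F$ lie in $(-2q^{k/2},2q^{k/2})$. It is bounded by a polynomial in $n$. Then $F(D_k(x))$ is $q$-admissible, and the corresponding Weil polynomial $f$ satisfies
\[ \Z_\ell[x]/(f)\simeq R_0[x]/(x^{2k}-\alpha x^k+q^k). \]
Over the residue field $\F_\ell(b)$ of $R_0$, the last polynomial becomes $(x^k-\omega)(x^k-q/\omega)$. The two factors are distinct and irreducible over $\F_{\ell^s}$. So the reduction of our algebra is a product of $\delta$ copies of $\F_{\ell^{sk}}$, where $\delta=2$ if $\F_\ell(b)=\F_{\ell^s}$ and $\delta=1$ otherwise.

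It follows that $\Z_\ell[x]/(f)\simeq R^\delta$, where $R=\fo[\ell^\kappa\theta]$ and $\fo$ has residue field $\F_{\ell^{sk}}$. The prime factors of $sk$ are at most $P$, so the factors of $h$ remain irreducible over this field. The oracle returns $|W(R)|^\delta$, and \eqref{eq:psi} applies to $R$.
\end{proof}

\begin{prop}
With a $\sP$ oracle, one can compute $|W(R)|$ and $|W(R_\ell)|$ in polynomial time for any $\Z$-order $R$.
\end{prop}
\begin{proof}
The oracle lets us factor the discriminant, and so compute $\cO$ \cite{BL}. Put $a=[\cO:R]$. By Burnside's lemma, $|W(R)|$ is the number of pairs $(u,I)\in(\cO/a\cO)^\times\times X(R)$ with $uI=I$, divided by $|(\cO/a\cO)^\times|$. If ideals are written in Hermite normal form, both numbers are $\sP$ functions. Finally, $|W(R_\ell)|=|W(R+\ell^{v_\ell(a)}\cO)|$.
\end{proof}

\section{Real quadratic orders}\label{sec:quad}

For the rest of the proofs, $G=(V,E)$ is a graph with at least one edge, and $i(G)$ is its number of independent sets. It suffices to compute $i(G)$ modulo $|V|+1$ primes $P\ge7$ of polynomial size.

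Fix $P$ and $c\in\{1,2\}$. By Lemma~\ref{lem:primes}, choose distinct primes greater than $P$ with
\[ r_v\equiv2\quad(v\in V),\qquad s_e\equiv1-2^c\quad(e\in E)\pmod P. \]
For $e=\{v,w\}$ put $n_e=r_vr_ws_e$. Then choose distinct primes $\ell_e$ with $\ell_e\equiv1\bmod n_e$ and $\ell_e\equiv2\bmod P$, and elements $\lambda_e\in\F_{\ell_e}^\times$ of order $n_e$. Put
\[ m=\prod_{e\in E}\ell_e,\qquad Z_c=\E_{j\in\Z}\prod_{e:\ n_e\mid j}\ell_e^{\,c}. \]

\begin{lemma}\label{lem:Z}
We have $Z_c\equiv2^{-|V|}\,i(G)\bmod P$.
\end{lemma}
\begin{proof}
The events $r_v\mid j$ and $s_e\mid j$ are independent. For $S\subseteq V$, the probability that $\{v:r_v\mid j\}=S$ is congruent to $2^{-|V|}$. Conditionally on this event, the average is $\prod_{e\subseteq S}(1+(\ell_e^{\,c}-1)/s_e)$. Every factor of this product vanishes modulo $P$. So only independent sets contribute.
\end{proof}

We call a unit $\eps>1$ of a real quadratic field \emph{fundamental} if the unit group of the maximal order is $\pm\eps^\Z$.

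\begin{lemma}\label{lem:fund}
Let $M\ge10$ and $1\le y\le M$, and fix a residue class modulo $M$. In time polynomial in $\log M$, one can find $z\in[M^{14},2M^{14}]$ in this class such that the root $\eps>1$ of $x^2-tx+1$, with $t=y^2z+2$, is fundamental.
\end{lemma}
\begin{proof}
If $\eps$ is not fundamental, then $\eps=\eta^j$, where $2\le j\le2\log_2t$ and $\eta=(a+\sqrt{a^2\pm4})/2>1$ for an integer $a$. This can be tested by binary search.

Fix $j$ and the sign. Distinct values of $\eta$ differ by at least $1/2$. So distinct values of $\eta^j$ differ by at least the square root of the smaller one. For the first $M^3$ candidates $z$, the values of $\eps$ exceed $M^{14}$ and differ by at most $M^6+1$. Hence each choice of $j$ and sign excludes at most one of them. In total at most $64\log_2M+8<M^3$ are excluded, and we try the candidates in turn.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part \ref{m:GL2}]
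Take $c=1$. By Lemma~\ref{lem:fund} with $M=m$ and $y=1$, find a fundamental $\eps$ with trace $t\equiv\lambda_e+\lambda_e^{-1}\bmod\ell_e$ for all $e$. Put $R=\Z[\eps]$ and $R'=\Z[m\eps]$.

Away from $m$, the two orders agree and contain every unit $u=\pm\eps^j$. At $\ell=\ell_e$ we have $R_\ell=\Z_\ell^2$ and $R'_\ell=\cN(\Z_\ell)$, and $\eps$ reduces to $(\lambda_e,\lambda_e^{-1})$. Since $n_e$ is odd, $u\in R'_\ell$ if and only if $n_e\mid j$. Lemma~\ref{lem:burnside} now gives
\[ |\ICM(R')|\big/|\ICM(R)|=Z_1. \]
The numerator and the denominator count conjugacy classes with characteristic polynomials $x^2-mtx+m^2$ and $x^2-tx+1$ \cite{LM}. We conclude by Lemma~\ref{lem:Z}.
\end{proof}

\section{Abelian surfaces}\label{sec:surf}

We cannot prescribe all the singular primes of a Frobenius order. Instead, we compare an isogeny class with its quadratic base extension, so that the uncontrolled contributions cancel.

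Let $\tau,N\ge1$ satisfy $\gcd(N,2p\tau)=1$. Assume that $\tau^2+4N$ is neither a square nor a multiple of $5$. Put $\sigma=\tau^2+2N$, and let $q\ge\sigma^2$ be a power of $p$. Then $h=x^2-\tau x-N$ is $q$-admissible.

Let $\beta$ be a root of $h$, let $\pi^2-\beta\pi+q=0$, and put $K=\Q(\pi)$. Since $\beta^2=\tau\beta+N$, the element $\pi^2$ also generates $K$. So $\pi$ and $\pi^2$ define isogeny classes of simple ordinary surfaces over $\F_q$ and $\F_{q^2}$. Their Frobenius orders are
\[ R=\Z[\beta][\pi],\qquad R'=\Z[\beta^2][\pi^2]=\Z[\tau\beta][\beta\pi]. \]
Two oracle calls give the ratio $\varrho(\tau,N,q)=|\ICM(R')|/|\ICM(R)|$.

\begin{lemma}\label{lem:surf}
All units of $K$ are real. Moreover, there is a number $C(N,q)>0$, independent of $\tau$, such that for every unit $u$ of $K$,
\[ \prod_{\ell\nmid\tau}\mu(R'_\ell[u])=C(N,q)\prod_{\ell\nmid\tau}\mu(R_\ell[u]). \]
In particular, if $\tau=1$ then $\varrho(1,N,q)=C(N,q)$.
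\end{lemma}
\begin{proof}
We have $K=K^+(\sqrt\Delta)$ with $\Delta=\beta^2-4q$, and
\[ 4\,\mathrm N_{K^+/\Q}(\Delta)=(8q-\sigma)^2-(\sigma^2-4N^2). \]
This lies strictly between two consecutive squares. So $K$ is not generated over $K^+$ by the square root of an element whose norm is a square. Also $K^+\ne\Q(\sqrt5)$, and every other quartic CM field with a non-real root of unity contains $\sqrt{-1}$ or $\sqrt{-3}$. Lemma~\ref{lem:CM} gives the first assertion.

If $\ell\nmid\tau N$, then $R'_\ell=R_\ell$. Suppose that $\ell\mid N$. Then $\Z_\ell[\tau\beta]=\Z_\ell^2$ is maximal, so it contains $u$. One component of $\beta$ is a unit, and the other is $N$ times a unit. Thus
\[ R_\ell=S_1\times S_2,\qquad R'_\ell=S_1\times(\Z_\ell+NS_2), \]
where $S_2$ is the \'etale algebra $\Z_\ell[x]/(x^2+q)$. We take $C(N,q)=\prod_{\ell\mid N}\mu(\Z_\ell+NS_2)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part \ref{m:surf}]
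Use the data of Section~\ref{sec:quad} with $c=2$ and $P>p$. Put $M=10pm$, and let $q$ be the least power of $p$ above $M^{62}$.

For each $e$, choose $w_e\in\F_{\ell_e}^\times$ with $w_e^2\ne\pm q$, and put $b_e=w_e+q/w_e\ne0$. Choose $1\le y\le M$, and then $z$ by Lemma~\ref{lem:fund}, such that
\[ y\equiv\frac{\lambda_e-\lambda_e^{-1}}{2b_e},\qquad y^2z+2\equiv\lambda_e+\lambda_e^{-1}\pmod{\ell_e}. \]
We also require that $y\equiv1$ and $z\equiv7$ modulo $10$, and that $p\mid z$ if $p\nmid10$. Put
\[ t=y^2z+2,\qquad D=z(y^2z+4),\qquad N=(D-m^2)/4. \]
Then $t^2-4=y^2D$. We have $D\equiv4b_e^2\bmod\ell_e$, as well as $D\equiv5\bmod8$ and $D\equiv2\bmod5$. It follows that $N$ is a positive integer prime to $2pm$.

Neither $m^2+4N=D$ nor $1+4N$ is a multiple of $5$. Neither is a square, since their products with $y^2$ lie strictly between $(t-1)^2$ and $t^2$. Finally, $m^2+2N\le M^{31}$. So both $(m,N,q)$ and $(1,N,q)$ satisfy the assumptions of this section.

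Take $\tau=m$, so that $\beta=(m+\sqrt D)/2$. The fundamental unit $\eps=y\beta+(t-ym)/2$ lies in $\Z[\beta]$. Hence $R$ contains all units $u=\pm\eps^j$ of $K$.

Let $\ell=\ell_e$. Then $\Z_\ell[\beta]=\Z_\ell^2$, and $\beta$ reduces to $(b_e,-b_e)$. As $b_e^2\ne4q$, the order $R_\ell$ is maximal. On the other hand, $\Z_\ell[m\beta]=\cN(\Z_\ell)$, and
\[ R'_\ell=\cN(\Z_\ell)[x]/(x^2-(\beta^2-2q)x+q^2). \]
Over the residue field, this polynomial has the distinct roots $w_e^2$ and $q^2/w_e^2$. So $R'_\ell\simeq\cN(\Z_\ell)^2$ as a $\cN(\Z_\ell)$-algebra.

Since $\eps$ reduces to $(\lambda_e,\lambda_e^{-1})$, the mass of $R'_\ell[u]$ is $\ell^2$ if $n_e\mid j$, and $1$ otherwise. Lemmas~\ref{lem:burnside} and~\ref{lem:surf} give
\[ \varrho(m,N,q)\big/\varrho(1,N,q)=Z_2. \]
By Lemma~\ref{lem:Z}, four oracle calls determine $i(G)$ modulo $P$.
\end{proof}

\section{Abelian varieties over a fixed field}\label{sec:fixed}

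When $q$ is fixed, the dimension has to grow, and we no longer know the full unit group. We shall determine only its image at the relevant primes. Norms to a quadratic subfield bound this image from above. Explicit units attain the bound with high probability.

Fix a prime $\ell_0\ge7$, different from $p$, such that $4q=s^2$ for some $s\in\Z_{\ell_0}$. Use the data of Section~\ref{sec:quad} with $c=2$, $P>p\ell_0$ and $P\equiv1\bmod4$. Let $a$ be the least integer greater than $pm$ with
\[ a\equiv\lambda_e\bmod\ell_e\ \ (e\in E),\qquad a\equiv-1\bmod p,\qquad a\equiv1\bmod P,\qquad a\equiv2\bmod\ell_0. \]

\begin{lemma}\label{lem:M}
In expected polynomial time, one can find a product $m'$ of one or two distinct primes, each greater than $a+1$ and congruent to $-1$ modulo $P$, such that:
\begin{enumerate}[(a)]
\item $M=mm'$ satisfies $M\equiv-1\bmod a$ and $3M\equiv5\bmod\ell_0$;
\item with $t=(a^2+1+M)/a$, the root $\eps>1$ of $F=x^2-tx+1$ is fundamental.
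\end{enumerate}
\end{lemma}
\begin{proof}
We use the following form of the prime number theorem \cite{Gal,TZ}. There is an absolute constant $C$ such that, for $n\geq2$, $\gcd(b,n)=1$ and $X\ge n^C$,
\[ \sum_{\substack{\ell\le X\\ \ell\equiv b\bmod n}}\log\ell\ \ge\ \frac X{2\varphi(n)}\Bigl(1-\chi(b)\frac{X^{\gamma-1}}\gamma\Bigr). \]
Here $\chi$ is the exceptional quadratic character modulo $n$ and $\gamma$ is its exceptional zero. The last term is omitted if there is none.

Take $n=a\ell_0P$ and $X=n^{C'P}$ for a large constant $C'$. Call a reduced class modulo $a\ell_0$ \emph{good} if its lift that is $-1$ modulo $P$ contains at least $X/(4\varphi(n)\log X)$ primes up to $X$.

If $\chi$ does not exist, all classes are good. The same holds if $\chi$ has conductor $P$, because then $1-\gamma\gg1/P$. Otherwise the component of $\chi$ modulo $a\ell_0$ is nontrivial. Since $-1$ is a square modulo $P$, every class on which this component equals $-1$ is good.

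Condition (a) prescribes a reduced class $b$ for $m'$ modulo $a\ell_0$. By the above, either $b$ is good, or $b/b'$ is good for every $b'$ in a set of good classes of density $1/2$. Sample, alternately, single integers up to $X$ and pairs of such integers, subject to the required congruences. In one of the two cases the entries are prime with probability $\gg(\log X)^{-2}$.

Only $O(\sqrt T\log T)$ traces $t\le T$ give a unit that is not fundamental. Hence a negligible proportion of these samples violates the remaining conditions, all of which can be tested in polynomial time.
\end{proof}

Note that $F(a)=-M$. For each prime $\ell\mid M$, the polynomial $F$ has the distinct roots $a^{\pm1}$ modulo $\ell$. Also $t\equiv10/3\bmod\ell_0$, so $F$ has a root $\xi\in\Z_{\ell_0}$ lifting $3$.

Let $J$ be the number of primes dividing $M$. Let $n_1,\dots,n_J$ be the first $J$ odd primes not dividing $M$, and put
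\[ U_j=D_{n_j}(x)/x,\qquad U=xU_1\cdots U_J. \]
The roots of $U_j$ are the $\sqrt q(\zeta+\zeta^{-1})$ with $\zeta$ of order $4n_j$. So $U$ is squarefree modulo every $\ell\mid M$.

By Lemma~\ref{lem:primes}, choose a prime $k$ of polynomial size with
\[ k\equiv1\bmod(P-1),\qquad k\nmid\varphi(M),\qquad k\ge k_0(|V|\log M)^{10}, \]
where $k_0$ is a large constant depending on $q$. Put $k'=k-\deg U$, which is even, and $N=\lfloor k/10\rfloor$. Then $N+\deg U\le k/5$.

We construct a random polynomial
\[ H=a+1+US,\qquad S=D_{k'}+c_0+\sum_{1\le i<k'-N}c_iD_i,\qquad 0\le c_i<M\ell_0^2, \]
by prescribing its residues as follows.
\begin{itemize}
\item Independently for each $\ell\mid M$, choose $S\bmod\ell$ uniformly among the polynomials of this shape for which $H-a$ is irreducible modulo $\ell$.
\item Choose $S\bmod\ell_0^2$ so that $H(s)\equiv\xi+\ell_0$, $H(-s)\equiv a+\ell_0$ and $H'(\pm s)\equiv1$. Hermite interpolation allows this, since $U(\pm s)$ is an $\ell_0$-adic unit.
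\end{itemize}
Put $B=\Z[x]/(M,H-a)=\prod_{\ell\mid M}\F_{\ell^k}$. Let $B^1$ be the kernel of the norm $B^\times\to(\Z/M\Z)^\times$.

\begin{lemma}\label{lem:random}
The polynomial $H$ can be sampled in expected polynomial time. With probability $1-O(J\log k/k)$, the images of $U_1^2,\dots,U_J^2$ generate $B^1$.
\end{lemma}
\begin{proof}
Fix $\ell\mid M$. The candidates for $H-a$ are the monic polynomials of degree $k$ that are $1$ modulo $U$ and have $N$ prescribed coefficients after the leading one. They form one class in the group of Hayes \cite{Hay},
\[ \mathcal G=(\F_\ell[x]/U)^\times\times\bigl(1+x^{-1}\F_\ell[[x^{-1}]]\bigr)\big/\bigl(1+x^{-N-1}\F_\ell[[x^{-1}]]\bigr), \]
which has order at most $\ell^{k/5}$.

Let $\mathcal G'$ be the analogous group over $\F_{\ell^k}$. The norm $\mathcal G'\to\mathcal G$ is surjective, and it sends $x-\beta$ to the characteristic polynomial of $\beta$. For a nontrivial character $\psi$ of $\mathcal G'$, Weil's bound gives (see \cite{Hsu})
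\begin{equation}\label{eq:weil}
\Bigl|\sum_{\beta\in\F_{\ell^k}}\psi(x-\beta)\Bigr|\le(N+\deg U)\,\ell^{k/2}.
\end{equation}
By orthogonality, the number of $\beta\in\F_{\ell^k}\setminus\F_\ell$ whose minimal polynomial is a candidate is $\ell^k/|\mathcal G|+O(k\ell^{k/2})$. Thus at least a proportion $1/(2k)$ of the candidates is irreducible. This proves the first assertion.

Let $\rho$ be a prime dividing $(\ell^k-1)/(\ell-1)$. As $k\nmid\ell-1$, the order of $\ell$ modulo $\rho$ is $k$. So $\rho\equiv1\bmod k$ and $\rho\nmid|\mathcal G|$. Let $\chi$ be a character of $\F_{\ell^k}^\times$ of order $\rho$, and let $0\ne(e_j)\in\F_\rho^J$.

The function $\beta\mapsto\chi(\prod_jU_j(\beta)^{e_j})$ is the value at $x-\beta$ of the character $g\mapsto\prod_j\chi(\Res(U_j,g))^{e_j}$ of $\mathcal G'$. This character has order $\rho$, so it stays nontrivial after multiplication by any character coming from $\mathcal G$. Let $\beta_\ell$ be a random root of $H-a$ modulo $\ell$. Then \eqref{eq:weil} gives
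\begin{equation}\label{eq:prob}
\Pr\Bigl(\prod_jU_j(\beta_\ell)^{e_j}\text{ is a $\rho$-th power}\Bigr)\le\frac1\rho+O(k\ell^{-3k/10}).
\end{equation}

The $U_j$ are units of $\Z[x]/(H-a)$, so their squares map into $B^1$. For a prime $\rho$, and each $\ell\mid M$ with $\rho\mid(\ell^k-1)/(\ell-1)$, consider the vector in $\F_\rho^J$ formed by the discrete logarithms of the $U_j(\beta_\ell)$. If these vectors are linearly independent for every $\rho$, then the $U_j^2$ generate $B^1$.

Reveal the $\beta_\ell$ one at a time. At each step there are fewer than $J$ earlier vectors, so some nonzero $(e_j)$ is orthogonal to all of them. Thus \eqref{eq:prob} bounds the probability that the new vector lies in their span. For each $\ell$ there are at most $k\log_2\ell\le k^2$ primes $\rho$, all congruent to $1$ modulo $k$. Summing over $\rho$ and $\ell$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:adm}
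The polynomials $h_1=F(H)$ and $h_2=H-a$ are irreducible and $q$-admissible. All units of the corresponding CM fields $K_1$ and $K_2$ are real.
\end{lemma}
\begin{proof}
Reducing modulo $\ell\mid M$ shows that $h_2$ is irreducible. Reducing modulo $(\ell,\eps-a)$ shows that $H-\eps$ is irreducible over $\Q(\eps)$. So $h_1$ is irreducible, and $K_1^+$ has degree $k$ over $\Q(\eps)$. Also $H(0)=a+1$, so $h_1(0)\equiv h_2(0)\equiv1\bmod p$.

Write $x=2\sqrt q\cos\phi$. The zeros of $UD_{k'}$ in $0<\phi<\pi$ are the odd multiples of $\pi/2n_j$ and of $\pi/2k'$. There are $k$ of them. They are simple and at least $\pi/2k^2$ apart. Moreover,
\[ S=2q^{k'/2}\bigl(\cos k'\phi+O(Mq^{-N/2})\bigr). \]
Consider the two endpoints and the midpoints between consecutive zeros. At these $k+1$ points, $US$ alternates in sign and satisfies
\[ |US|\ge q^{k'/2}(2k^2)^{-J-2}>t+a+1. \]
Hence each of $H-a$, $H-\eps$ and $H-\eps^{-1}$ has $k$ roots in $(-2\sqrt q,2\sqrt q)$.

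By Hensel's lemma, each of $H-\xi$ and $H-a$ has a root $\beta\in\Z_{\ell_0}$ with $v_{\ell_0}(\beta^2-4q)=1$. So $K_i/K_i^+$ has a completion that is a ramified quadratic extension of $\Q_{\ell_0}$. As $\ell_0\ge7$, such an extension is generated neither by a root of unity nor by the square root of a unit. Apply Lemma~\ref{lem:CM}.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part \ref{m:fixed}]
Assume that the $U_j^2$ generate $B^1$. Put $R=R_{h_1h_2}$ and $\tilde R=R_{h_1}\times R_{h_2}$. Since $h_1\equiv-M\bmod h_2$, these orders agree away from $M$.

Let $\ell\mid M$. As $M$ is squarefree,
\[ \Z_\ell[y]/((y-a)F(y))\simeq\cN(\Z_\ell)\times\Z_\ell. \]
The ring $R_\ell$ is an algebra over this product through $y=H(\beta)$. Over the second factor it agrees with $\tilde R_\ell$. Over the first it is \'etale of degree $2k$, because $\beta_\ell$ has degree $k>2$ and so $\beta_\ell^2\ne4q$. This part of $R_\ell$ is therefore a product of one or two nodes, of total mass $\ell^{2k}$. The corresponding part of $\tilde R_\ell$ is maximal.

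Let $u=(u_1,u_2)$ be a unit of the maximal order of $K_1\times K_2$. Both entries are real, so they reduce to $B$ at the primes of the nodes. Let $\delta(u)=u_1/u_2\in B^\times$. The local description gives
\begin{equation}\label{eq:delta}
\mu(R[u])=\mu(\tilde R[u])\prod_{\ell\mid M,\ \delta(u)_\ell=1}\ell^{2k}.
\end{equation}

The norm of $u_1$ to $\Q(\eps)$ lies in $\pm\eps^\Z$, and the norm of $u_2$ to $\Q$ is $\pm1$. So $\delta$ takes values in
\[ \Gamma=\{b\in B^\times:\mathrm N(b)\in\langle-1,a\rangle\subseteq(\Z/M\Z)^\times\}. \]
The subgroup $\tilde R^\times$ already maps onto $\Gamma$. Indeed, the units $(1,U_j^2)$ give $B^1$. The units $(-1,1)$ and $(\eps,1)$ give the norms $-1$ and $a^k$, and $k\nmid\varphi(M)$.

The factor $\mu(\tilde R[u])$ in \eqref{eq:delta} is constant on cosets of $\tilde R^\times$. So Lemma~\ref{lem:burnside} yields
\[ \frac{|\cI_{h_1h_2}|}{|\cI_{h_1}|\,|\cI_{h_2}|}=\E_{b\in\Gamma}\prod_{\ell:\ b_\ell=1}\ell^{2k}=\E_{\nu\in\langle-1,a\rangle}\prod_{\ell:\ \nu\equiv1\bmod\ell}\bigl(1+(\ell^k+1)(\ell-1)\bigr). \]
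For the second equality, fix the norm $\nu$ of $b$. The components $b_\ell$ are then independent, and each is uniform on a set of size $(\ell^k-1)/(\ell-1)$.

Now reduce modulo $P$, noting that $P\nmid\varphi(M)$. Each factor is congruent to $\ell^2$, so the primes dividing $m'$ contribute $1$. Modulo $\ell_e$, we have $a^j\equiv1$ if and only if $n_e\mid j$, while $-a^j$ is never $1$. So the ratio is congruent to $(1+Z_2)/2$, which determines $i(G)$ modulo $P$.

By Lemma~\ref{lem:random} and the choice of $k$, our assumption holds for all $|V|+1$ primes $P$ with probability at least $2/3$.
\end{proof}

\section{Examples and remarks}\label{sec:ex}

\begin{example}
In Theorem~\ref{thm:forest}, take $n=2$ and $d_1=d_2=1$. Then $R$ is a quadratic order, and its classes are represented by its $\kappa+1$ overorders over $\fo$. The right-hand side is $1-1=0$, in agreement with $\kappa\equiv-1\bmod P$.
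\end{example}

\begin{example}
Let $\eps=2+\sqrt3$, so that $\Z[\eps]$ is maximal with class number $1$. The primes $11$ and $61$ split. The least positive powers of $\eps$ lying in $\Z[11\eps]$ and $\Z[61\eps]$ are $\eps^5$ and $\eps^{30}$. By Lemma~\ref{lem:burnside}, each of these two orders has $3$ ideal classes, whereas
\[ |\ICM(\Z[671\eps])|=\frac{671+5\cdot11+24}{30}=25. \]
This failure of multiplicativity drives Sections~\ref{sec:quad}--\ref{sec:fixed}. The numbers of weak equivalence classes are $2$, $2$ and $4$.
\end{example}

\begin{remark}
The Main Theorem concerns exact counting in the worst case. It does not conflict with the practical efficiency of the algorithms in \cite{Mar23}, and it says nothing about approximate counting. We have not removed the randomness from part \ref{m:fixed}. Nor have we determined the complexity of computing $|W(R)|$ for orders of bounded degree.
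\end{remark}

\end{document}
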